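\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{say}[thm]{}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{On conic bundles birational to Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E05, 14M22; Secondary 14E30, 14J28, 14J30, 14F22.}
\keywords{Conic bundles, Calabi--Yau pairs, varieties of Fano type, double sections}

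\begin{abstract}
We prove that a standard conic bundle $Z\rightarrow\P^{n-1}$ with discriminant of degree $d\geq 6n+1$ is birational to a numerical Calabi--Yau pair if and only if one of its double sections is so equivariantly. For $n=3$ this means that there is a double section of Kodaira dimension at most zero, and for $d\geq 37$ we decide in similar terms whether $Z$ is birational to a log Calabi--Yau pair or to a variety of Fano type. Finally, we construct smooth families of rationally connected $3$-folds in which the members birational to log Calabi--Yau pairs are dense, while the very general member is not birational even to a numerical Calabi--Yau pair.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A normal projective variety $Y$ is of Fano type if it carries an effective $\QQ$-divisor $D$ such that $(Y,D)$ is klt and $-(K_Y+D)$ is ample. If instead $(Y,D)$ is log canonical and $K_Y+D\sim_{\QQ}0$, then $(Y,D)$ is a log Calabi--Yau pair. The weakest condition of this kind asks only that $-K_Y$ be pseudo-effective, and in this case $Y$ underlies a numerical Calabi--Yau pair in the sense of \cite{Ko17}.

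P. Cascini and Y. Gongyo asked whether every rationally connected variety has a birational model of Fano type \cite{CG13}. I. Krylov showed that the answer is negative \cite{Kr18}, and J. Koll\'ar studied the corresponding problem for numerical Calabi--Yau pairs among conic bundles \cite{Ko17}. Yu. Prokhorov then asked for the conditions under which a conic bundle has a birational model in each of these three classes \cite[Question 14.5.1]{Pr18}.

A. Massarenti and M. Mella proved that $-K_Z$ itself is not pseudo-effective for a general minimal conic bundle $Z\rightarrow\P^{n-1}$ with discriminant of degree $d\geq 4n+1$ \cite{MM24}. Their theorem does not address the other birational models of $Z$. For $n=3$ and $d\geq 19$ a birational criterion is stated in \cite[Theorem 13]{Ko17}, namely the existence of a double section whose branch curve has degree at most six. This condition is sufficient, but we will see in Remark \ref{counter} that it is not necessary: birational transformations of the base have to be taken into account.

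Our first result answers the numerical part of Prokhorov's question in every dimension when the discriminant has large degree. It requires no generality assumption. A birational model of a double section is called \emph{equivariant} if it is normal and projective, and the covering involution is biregular on it.

\begin{thm}\label{main1}
Let $\pi:Z\rightarrow\P^{n-1}$ be a standard conic bundle with discriminant of degree $d\geq 6n+1$, and $n\geq 3$. Then $Z$ is birational to a numerical Calabi--Yau pair if and only if $\pi$ has a double section with an equivariant model $T$ such that $-K_T$ is pseudo-effective.
\end{thm}

For $3$-folds we answer all three parts of the question. Here $\kappa$ and $q$ are the Kodaira dimension and the irregularity of a smooth projective model.

\begin{thm}\label{main2}
Let $\pi:Z\rightarrow\P^2$ be a standard conic bundle with discriminant of degree $d$.
\begin{enumerate}[(i)]
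\item For $d\geq 19$, $Z$ is birational to a numerical Calabi--Yau pair if and only if $\pi$ has a double section with $\kappa\leq 0$.
\item For $d\geq 37$, $Z$ is birational to a log Calabi--Yau pair if and only if $\pi$ has a double section with $\kappa=0$, or with $\kappa=-\infty$ and $q\leq 1$.
\item For $d\geq 37$, $Z$ is birational to a variety of Fano type if and only if $\pi$ has a double section with $\kappa=-\infty$ and $q\leq 1$.
\end{enumerate}
The three conditions are sufficient for every $d>0$.
\end{thm}

In particular, the $3$-folds in (iii) are dominated with degree two either by $\P^3$ or by the product of $\P^2$ and an elliptic curve.

Koll\'ar's examples show that special conic bundles of any large even degree have effective anti-canonical divisor \cite[Example 20]{Ko17}. One might expect that in a family the members birational to Calabi--Yau pairs either are all the members or lie in a proper closed subset. This is false.

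\begin{thm}\label{main3}
For every even $d\geq 26$ there is a smooth projective family $\{Z_u\}_{u\in\mathcal U}$ of standard conic bundles over $\P^2$, with smooth discriminant of degree $d$ and with $\mathcal U$ smooth and irreducible, such that:
\begin{enumerate}[(i)]
\item for $u$ in a subset of $\mathcal U$ which is dense in the Euclidean topology, $Z_u$ is birational to a log Calabi--Yau pair $(Y,E)$, where $Y$ has canonical singularities and $E\in|-K_Y|$ is a smooth $K3$ surface;
\item for very general $u\in\mathcal U$, $Z_u$ is not birational to any numerical Calabi--Yau pair.
\end{enumerate}
\end{thm}

Hence, being birational to a Calabi--Yau pair is not a constructible condition in smooth families of rationally connected $3$-folds. It behaves as rationality does for the $4$-folds of B. Hassett, A. Pirutka and Yu. Tschinkel \cite{HPT18}. As in their work, density comes from a Brauer class that vanishes along Noether--Lefschetz loci.

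The proof of Theorem \ref{main1} starts from the intersection estimates of V. Sarkisov \cite{Sa82} and of \cite[Lemma 9]{Ko17}. We use them as inequalities between divisor classes on an arbitrary model of the base. For Theorem \ref{main3} we have to exclude double sections with branch curves of unbounded degree and arbitrary singularities. We follow the strategy by which J. Diller, L. Ji and E. Riedl excluded rational double sections for very general discriminants of degree at least $18$ \cite{DJR26}. We adapt X. Chen's hyperbolicity estimate \cite{Ch04} to our special discriminants, and combine it with M. Tomari's inequality for double points \cite{To93}. This also lowers their bound to $14$, see Remark \ref{verygen}.

For $4n+1\leq d\leq 6n$ we obtain a necessary condition but not a criterion, see Remark \ref{range}. We do not decide whether a very general conic bundle of large degree is unirational.

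\subsection*{Organization of the paper}
We work over the complex numbers. In Section \ref{prel} we study conic bundles over the birational models of the base. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{num}, \ref{three} and \ref{dense} respectively.

\section{Conic bundles and birational models of the base}\label{prel}
In this section we fix the notation and reduce our problems to conic bundles with a given generic fiber.

\begin{Notation}
For Weil $\QQ$-divisors $M,N$ on a normal variety we write $M\succeq N$ if $M-N$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. On a normal projective variety with an ample divisor $A$, the divisor $M$ is pseudo-effective if $M+\epsilon A\succeq 0$ for all rational $\epsilon>0$. We denote by $\deg M$ the degree of $M$ with respect to $A$.
\end{Notation}

\begin{Definition}
A standard conic bundle is a flat morphism $\pi:Z\rightarrow\P^{n-1}$ of relative Picard rank one, with $Z$ smooth and projective, whose fibers are plane conics. Its discriminant $\Delta\subset\P^{n-1}$ is the locus of singular fibers. We set $d=\deg\Delta$, and always assume $d>0$ and $n\geq 3$. A multisection is a prime divisor dominating the base, and a double section is a multisection of degree two.
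\end{Definition}

Set $\KK=\CC(\P^{n-1})$. Let $Q$ be the generic fiber of $\pi$, and $\alpha\in\Br(\KK)[2]$ its class. The class $\alpha$ ramifies exactly along $\Delta$. So $Q(\KK)=\emptyset$, and all multisections have even degree. The function fields of the double sections are the quadratic extensions $\LL=\KK(\sqrt f)$ splitting $\alpha$. For such an extension $\alpha=(f,g)$ for some $g\in\KK^*$, that is $Q=\{x^2-fy^2=gz^2\}$.

\begin{say}\label{models}
Over a divisorial valuation ring of $\KK$ the minimal regular models of $Q$ are conic bundles. The closed fiber is smooth if $\alpha$ is unramified, and is a pair of conjugate lines otherwise.

Let $S$ be a normal projective variety with function field $\KK$, and $\Delta_S$ the sum of the prime divisors of $S$ along which $\alpha$ ramifies. A \emph{model of $Q$ over $S$} is a conic bundle $\pi:X\rightarrow U$ with generic fiber $Q$ such that:
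\begin{itemize}
\item[-] $U\subset S$ is a smooth open subset whose complement has codimension at least two;
\item[-] $X$ is smooth, and is a minimal regular model over each point of codimension one.
\end{itemize}
We identify the divisors of $U$ and $S$. The vertical prime divisors of $X$ are pull-backs of prime divisors of $U$.

Set $P=-K_{X/U}$. Then $\Pic(X)=\ZZ P\oplus\pi^*\Pic(U)$ and
\begin{equation}\label{square}
\pi_*(P^2)\sim-\Delta_S.
\end{equation}
Indeed, let $c_1$ be the first Chern class of $\mathcal E=\pi_*\cO_X(P)$. By adjunction $X\subset\P(\mathcal E)$ has class $2P-c_1$. Hence $\Delta_S\sim 2c_1-3c_1$ and $\pi_*(P^2)\sim 2c_1-c_1$.

For a multisection $E\subset X$ of degree $2a$ we define a $\QQ$-divisor class $\lambda(E)$ on $S$ by
$$E\sim_{\QQ}a(P+\pi^*\lambda(E)).$$
We denote by $B_E$ the push-forward to $S$ of the ramification divisor of the normalization of $S$ in $\CC(E)$.
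\end{say}

\begin{Lemma}\label{classes}
Let $E,E'\subset X$ be distinct multisections, with $E$ of degree $2a$. Then
\begin{enumerate}[(i)]
\item $\lambda(E)+\lambda(E')\succeq\frac12\Delta_S$;
\item $a\big((4a-2)\lambda(E)-(a-1)\Delta_S\big)\succeq B_E$. In particular $\lambda(E)\succeq 0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The cycle $\pi_*(E\cdot E')$ is effective, and by (\ref{square}) its class is a positive multiple of $2\lambda(E)+2\lambda(E')-\Delta_S$. This gives (i).

After removing from $U$ a subset of codimension two, $E\rightarrow U$ is finite. Its relative dualizing sheaf is $\cO_E(E-P)$. On the normalization of $E$ this is the class of the ramification divisor plus the conductor. Hence $\pi_*(E\cdot(E-P))\succeq B_E$, and (\ref{square}) gives (ii).
\end{proof}

\begin{Lemma}\label{can}
Let $0\leq c\leq\frac12$ be rational, and let $H_S$ be the transform on $S$ of a general hyperplane. Then $K_S+c\Delta_S\succeq(cd-n)H_S$. In particular, if $d>4n$ then
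$$K_S+\tfrac nd\Delta_S\succeq 0,\qquad K_S+\tfrac14\Delta_S\succeq 0,\qquad \deg(K_S+\tfrac14\Delta_S)>0.$$
\end{Lemma}
\begin{proof}
Since $Z$ is smooth, $\Delta$ is smooth wherever the fiber has rank two. Near a point where the fiber has rank one write $Z=\{x^2+a_0y^2+2a_1yz+a_2z^2=0\}$, with the $a_i$ vanishing at the point. The smoothness of $Z$ says that the linear parts of the $a_i$ define a base point free system of binary quadrics. Such a system has a member with distinct roots, and so $a_1^2-a_0a_2$ has multiplicity two.

Therefore $c\Delta$ has multiplicity at most one everywhere, and $(\P^{n-1},c\Delta)$ is canonical. This proves the statement when $S$ is smooth and dominates $\P^{n-1}$, because $\Delta_S$ contains the strict transform of $\Delta$. The general case follows by push-forward.
\end{proof}

The next result is Sarkisov's rigidity theorem \cite{Sa82}. We include the argument because we need it for all Mori fiber spaces and in all dimensions. Mori fiber spaces are always projective, $\QQ$-factorial and terminal.

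\begin{Proposition}\label{sark}
Assume $d>4n$, and let $\phi:Y\rightarrow S$ be a Mori fiber space birational to $Z$. Then $\CC(S)=\KK$, and $\phi$ restricts to a model of $Q$ over $S$.
\end{Proposition}
\begin{proof}
Take a very ample system $\mathcal M=|-mK_Y+\phi^*A|$ with $A$ ample on $S$. Choose a smooth projective birational model $S_1\rightarrow\P^{n-1}$ such that every prime divisor of $Y$ dominates either $S_1$ or a divisor of $S_1$. This is possible because only finitely many divisors of $Y$ are exceptional over $Z$, and a divisorial valuation of $\CC(Z)$ is trivial or divisorial on $\KK$. Let $X$ be a model of $Q$ over $S_1$, and write the transform of $\mathcal M$ as $\mathcal M_X\sim_{\QQ}\mu(P+\pi^*\lambda)$.

Over a point of codimension one of $S_1$ the system $\mathcal M_X$ has degree $2\mu$ on the fiber. Hence a base point of multiplicity greater than $\mu$ on this fiber is a smooth rational point, and the fiber is smooth. The elementary transformation at that point extracts a divisor of negative discrepancy for $(X,\frac1\mu\mathcal M_X)$ and contracts one of positive discrepancy. The other discrepancies do not decrease, and only finitely many are negative. So we may assume that $(X,\frac1\mu\mathcal M_X)$ is canonical over all points of codimension at most one of $S_1$.

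By the choice of $S_1$, the sections of the multiples of $K_X+\frac1\mu\mathcal M_X\sim_{\QQ}\pi^*(K_{S_1}+\lambda)$ are then sections of the corresponding multiples of
$$K_Y+\tfrac1\mu\mathcal M\sim_{\QQ}(1-\tfrac m\mu)K_Y+\tfrac1\mu\phi^*A.$$
Intersecting two general members of $\mathcal M_X$ we get $4\lambda\succeq\Delta_{S_1}$. By Lemma \ref{can} the class $K_{S_1}+\lambda$ is big, so such sections exist and their ratios generate $\KK$. Restricting to a general fiber of $\phi$ we get $\mu\leq m$.

On the other hand, $(Y,\frac1m\mathcal M)$ is canonical and $K_Y+\frac1m\mathcal M\succeq0$. So $K_X+\frac1m\mathcal M_X\succeq 0$, and restricting to $Q$ we get $\mu\geq m$. Hence $\mu=m$ and $\KK\subset\CC(S)$. Equality holds since $\dim S\leq n-1$ and $\KK$ is algebraically closed in $\CC(Z)$.

Finally, $Y$ is smooth in codimension two, and the preimage of a prime divisor of $S$ has only one component dominating it since $\rho(Y/S)=1$. So $\phi$ is a minimal regular model over each point of codimension one.
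\end{proof}

\begin{Lemma}\label{red}
Assume that $Z$ is birational to a numerical Calabi--Yau pair. Then $Z$ is birational to a Mori fiber space $\phi:Y\rightarrow S$ such that $-K_Y+\epsilon\phi^*A\succeq 0$ for $A$ ample on $S$ and all rational $\epsilon>0$. Furthermore:
\begin{enumerate}[(i)]
\item if $Z$ is birational to a log Calabi--Yau pair we may assume that there is a log Calabi--Yau pair $(Y,D)$;
\item if $Z$ is birational to a variety of Fano type we may assume, in addition, that $-K_Y$ is big.
\end{enumerate}
\end{Lemma}
\begin{proof}
We argue as in \cite[Claim 6.1]{Ko17}. Let $Y_0$ be the given model. By \cite{BCHM10} there is a projective birational morphism $p:Y_1\rightarrow Y_0$ with $Y_1$ terminal and $\QQ$-factorial and $K_{Y_1}$ nef over $Y_0$, and a birational contraction from $Y_1$ to a Mori fiber space $Y$.

If $D_0$ is effective and $K_{Y_0}+D_0$ is $\QQ$-Cartier, the crepant pull-back of $D_0$ to $Y_1$ is effective by the negativity lemma. This gives (i), since log Calabi--Yau pairs are preserved by birational contractions. It also shows that $-K_{Y_0}+\epsilon A_0\succeq 0$, with $A_0$ ample and $\epsilon\in\QQ$, implies $-K_{Y_1}+\epsilon p^*A_0\succeq 0$. So $-K_Y$ is pseudo-effective. A variety of Fano type carries a log Calabi--Yau pair and allows $\epsilon<0$, which gives (ii).

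We may assume that $-K_Y+\phi^*A$ is ample. Then, for $0<\epsilon\leq1$, the divisor $-K_Y+\epsilon\phi^*A=(1-\epsilon)(-K_Y)+\epsilon(-K_Y+\phi^*A)$ is big.
\end{proof}

\section{Numerical Calabi--Yau pairs and double sections}\label{num}
Let $\pi:X\rightarrow U$ be a model of $Q$ over $S$, and fix an ample divisor $A$ on $S$. We call a multisection $E\subset X$ \emph{special} if $\deg\lambda(E)<\frac14\deg\Delta_S$. By Lemma \ref{classes}(i) there is at most one special multisection.

\begin{Proposition}\label{special}
Assume $d>4n$. Let $D\sim_{\QQ}-K_X+\epsilon\pi^*A$ be effective, where $\epsilon\in\QQ$ satisfies $\epsilon\deg A<\deg(K_S+\frac14\Delta_S)$. Then $D$ contains a special multisection $E$. If $E$ has degree $2a$ and coefficient $\frac{1+w}{2a}$ in $D$, then
\begin{equation}\label{wbound}
1\geq w\geq\frac{\deg(4K_S+\Delta_S-4\epsilon A)}{\deg\Delta_S}>0
\end{equation}
and
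\begin{equation}\label{key}
-K_S-\lambda(E)+\tfrac{\epsilon}{w}A\succeq 0.
\end{equation}
\end{Proposition}
\begin{proof}
Write the horizontal part of $D$ as $\sum\frac{u_i}{a_i}E_i$, where $E_i$ has degree $2a_i$. Then $\sum u_i=1$. The vertical part is the pull-back of an effective divisor, and so
$$-K_S+\epsilon A\succeq\sum u_i\lambda(E_i).$$
The left hand side has degree less than $\frac14\deg\Delta_S$. Hence one of the $E_i$ is special. Call it $E$, and let $u=\frac{1+w}{2}\leq 1$ be its weight.

For all the other components Lemma \ref{classes}(i) gives $\lambda(E_i)\succeq\frac12\Delta_S-\lambda(E)$. Therefore
\begin{equation}\label{convex}
-K_S+\epsilon A\succeq w\lambda(E)+\tfrac{1-w}{4}\Delta_S.
\end{equation}
Taking degrees we get
$$w\deg(\tfrac14\Delta_S-\lambda(E))\geq\deg(K_S+\tfrac14\Delta_S-\epsilon A)>0.$$
Since $0\leq\deg\lambda(E)<\frac14\deg\Delta_S$, this yields (\ref{wbound}). Finally, by (\ref{convex}) and Lemma \ref{can},
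$$w(-K_S-\lambda(E))+\epsilon A\succeq(1-w)(K_S+\tfrac14\Delta_S)\succeq 0,$$
which is (\ref{key}).
\end{proof}

Conversely, an equivariant model of a double section gives a model of $Z$.

\begin{say}\label{constr}
Let $T$ be an equivariant model of a double section with function field $\KK(\sqrt f)$ and involution $\iota$. Set $S=T/\iota$, and write $\alpha=(f,g)$. For a sufficiently ample line bundle $A$ on $S$ we have $g=G/h^2$ with $G\in H^0(S,2A)$ and $h\in H^0(S,A)$. Consider
$$p:V=\{v_1v_2=Gz^2\}\rightarrow T,$$
where the fiber coordinates $v_1,v_2$ take values in the pull-back of $A$, and $z$ in $\cO_T$. This is a flat family of reduced conics with smooth generic fiber, so $V$ is normal. The divisor $\Sigma=\{z=0\}$ is $p$-ample, and consists of two disjoint sections along which $p$ is smooth. The relative form $d\log(v_1/z)$ generates $\omega_{V/T}(\Sigma)$. Hence
\begin{equation}\label{adj}
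K_V+\Sigma\sim p^*K_T.
\end{equation}

Let $\gamma:V\rightarrow Y$ be the quotient by the involution acting as $\iota$ on $T$ and exchanging $v_1,v_2$. The invariant functions
$$x=\frac{v_1+v_2}{2hz},\qquad y=\frac{v_1-v_2}{2hz\sqrt f}$$
satisfy $x^2-fy^2=g$, so $Y$ is birational to $Z$. No component of a fiber of $p$ is pointwise fixed. Thus $\gamma$ is \'etale in codimension one, and $K_V=\gamma^*K_Y$.
\end{say}

We can now prove the criterion.

\begin{proof}[Proof of Theorem \ref{main1}]
If $-K_T$ is pseudo-effective then so is $-K_V$ by (\ref{adj}), and hence so is $-K_Y=\frac12\gamma_*(-K_V)$. This implication holds for every $d>0$.

Conversely, assume that $Z$ is birational to a numerical Calabi--Yau pair. By Lemma \ref{red} and Proposition \ref{sark} there is a model $X$ of $Q$, over some $S$, to which Proposition \ref{special} applies for all small $\epsilon>0$. The special multisection $E$ is unique, so it does not depend on $\epsilon$. By (\ref{wbound}) the number $w$ stays bounded away from zero as $\epsilon$ tends to zero. So (\ref{key}) shows that $-K_S-\lambda(E)$ is pseudo-effective.

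Lemmas \ref{classes}(ii) and \ref{can} now give
$$\frac{a-1}{4a-2}\deg\Delta_S\leq\deg\lambda(E)\leq\deg(-K_S)\leq\frac nd\deg\Delta_S.$$
Since $\deg\Delta_S>0$ we get
\begin{equation}\label{abound}
a\leq\frac{d-2n}{d-4n}.
\end{equation}
For $d>6n$ this forces $a=1$, so $E$ is a double section. The normalization $\tau:T\rightarrow S$ of $S$ in $\CC(E)$ is an equivariant model. By Lemma \ref{classes}(ii),
\begin{equation}\label{KT}
-K_T\sim_{\QQ}\tau^*(-K_S-\tfrac12B_E)\succeq\tau^*(-K_S-\lambda(E)),
\end{equation}
and hence $-K_T$ is pseudo-effective.
\end{proof}

\begin{Remark}\label{range}
Up to (\ref{abound}) we used only that $d\geq 4n+1$, which is the range considered in \cite{MM24}. If $a\geq 2$, Lemma \ref{classes}(ii) gives
$$\deg\tau_*K_T=\deg(B_E+2aK_S)\leq-a(a-1)\deg(4K_S+\Delta_S)<0,$$
and then $T$ is uniruled by \cite{MiMo86}. So, if $4n+1\leq d\leq 6n$ and $Z$ is birational to a numerical Calabi--Yau pair, then $\pi$ has either a double section as in Theorem \ref{main1} or a uniruled multisection of degree at most $2(d-2n)/(d-4n)$.
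\end{Remark}

\section{Log Calabi--Yau and Fano type $3$-fold conic bundles}\label{three}
In this section $n=3$. We begin with a form of the classification of involutions of ruled surfaces, see \cite{BB00} for the rational case.

\begin{Lemma}\label{normal}
Let $\LL/\KK$ be a quadratic extension with $\kappa=-\infty$ and irregularity $q$. If $q=0$ then $\LL$ has an equivariant model which is a del Pezzo surface with quotient singularities. If $q>0$ then $\KK=\CC(s,t)$ and $\LL=\KK(\sqrt{f(s)})$, where $f$ is a square-free polynomial of degree $2q+2$.
\end{Lemma}
\begin{proof}
The equivariant minimal model program ends with a smooth del Pezzo surface or with an equivariant conic bundle over a curve $\Gamma$ of genus $q$. We need only consider the second case.

Assume that $\iota$ acts non-trivially on $\Gamma$. Then $\Gamma/\iota$ is rational, so $\CC(\Gamma)=\CC(s,\sqrt{f(s)})$ with $f$ as in the statement, and $\LL=\KK(\sqrt{f(s)})$. Moreover $\KK$ is the function field of a curve of genus zero over $\CC(s)$, and $\KK=\CC(s,t)$ by Tsen's theorem. If $q=0$ we take the model $\Gamma\times\P^1$.

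If $\iota$ acts trivially on $\Gamma$ then $\Gamma$ is rational and $\LL=\CC(s,x)$. We may choose $x$ so that $\iota(x)=f(s)/x$, with $f$ a square-free polynomial. If $f$ is constant we take $\P^1\times\P^1$. Otherwise we homogenize $f$ to a square-free binary form of even degree $2N$. The surface $\{xy=f(s_0,s_1)\}\subset\P(1,1,N,N)$ is quasi-smooth and has anti-canonical class $\cO(2)$.
\end{proof}

\begin{Lemma}\label{cdv}
Let $S$ be a smooth surface, and let $f,G$ be non-zero sections of squares of line bundles, with $B=\{f=0\}$ smooth. Let $\rho:Y=\{x^2-fy^2=Gz^2\}\rightarrow S$ and $E=\{z=0\}$. Then $Y$ has canonical singularities and is smooth along $E$. The surface $E$ is the smooth double cover of $S$ defined by $f$, and $K_Y+E\sim\rho^*(K_S+\frac12B)$.
\end{Lemma}
\begin{proof}
The statements on $E$ follow from the equation and from adjunction. Through any point of $S$ take a general smooth curve, with local parameter $s$. Its preimage has equation $x^2-y^2=s^kz^2$ or $x^2-sy^2=s^kz^2$, and so has Du Val singularities. Hence $Y$ has compound Du Val singularities, and these are canonical \cite[Theorem 5.34]{KM98}.
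\end{proof}

\begin{Proposition}\label{suff}
The three conditions in Theorem \ref{main2} are sufficient for every $d>0$.
\end{Proposition}
\begin{proof}
Let $\LL$ be the function field of a double section with $\kappa\leq 0$.

If $\kappa=0$ we apply (\ref{constr}) to the minimal model $T$, which is equivariant. Then $V$ has compound $A$ singularities and is smooth along $\Sigma$. By (\ref{adj}) the pair $(V,\Sigma)$ is log Calabi--Yau, and so is its quotient $(Y,\gamma(\Sigma))$.

If $\kappa=-\infty$ and $q=0$ we apply (\ref{constr}) to the del Pezzo surface $T$ of Lemma \ref{normal}. Passing to the local smooth covers of $T$ we see that $(V,(1-\epsilon)\Sigma)$ is klt for $0<\epsilon<1$. The divisor $-(K_V+(1-\epsilon)\Sigma)\sim_{\QQ}\epsilon\Sigma-p^*K_T$ is ample for small $\epsilon$. Hence $Y$ is of Fano type.

If $\kappa=-\infty$ and $q>0$ take $s,t,f$ as in Lemma \ref{normal}, and $S=\P(1,1,N)$ with $t$ of weight $N$. The branch divisor $B$ consists of $2q+2$ rulings, and $-(K_S+\frac12B)=\cO(N+1-q)$ is effective for large $N$. By (\ref{constr}), $Z$ is birational to a numerical Calabi--Yau pair.

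It remains to find a model of Fano type when $q=1$. Write $\alpha=(f,g)$, and choose $t$ so that $g$ has neither a zero nor a pole at $t=\infty$. By Tsen's theorem every element of $\CC(s)$ is a norm from $\CC(s,\sqrt f)$, so we may assume that $g(\infty)=1$. After multiplying $g$ by a square and rescaling $t$, we may assume that $g\in\CC[s][t]$ is monic of even degree $2m$. For large $N$ it homogenizes to a form $G(s_0,s_1,t)$ of weighted degree $2mN$ containing $t^{2m}$. Set
$$Y=\big(\{x^2-f(s_0,s_1)y^2=Gz^2\}\subset(\mathbb A^3\setminus\{0\})\times\P^2\big)/\CC^*,$$
where the weights are $(1,1,N;mN,mN-2,0)$. Let $\rho:Y\rightarrow S$ be the projection and $E=\{z=0\}$.

Away from the vertex of $S$ Lemma \ref{cdv} applies. Near the vertex, $Y$ is the quotient of the slice $\{t=1\}$ by a finite group acting freely in codimension one. The fiber of the slice over $s_0=s_1=0$ is $\{x^2=z^2\}$. At its only singular point the slice has the compound $A$ singularity $x^2-Gz^2=f(s_0,s_1)$, and $E$ has the simple elliptic singularity $x^2=f(s_0,s_1)$. So $Y$ is klt, and $(Y,E)$ is log canonical by inversion of adjunction \cite{Ka07}. Thus $(Y,(1-\epsilon)E)$ is klt, and
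$$-(K_Y+(1-\epsilon)E)\sim_{\QQ}\epsilon E+\rho^*\cO(N)$$
is ample for small $\epsilon>0$.
\end{proof}

\begin{say}\label{cbf}
We will need two consequences of the canonical bundle formula \cite[Theorem 8.3.7]{Ko07}. Let $(Y,D)$ be a log Calabi--Yau pair, and $\phi:Y\rightarrow S$ a surjective morphism with connected fibers onto a normal $\QQ$-factorial variety. For a prime divisor $R\subset S$ let $t_R$ be the log canonical threshold of $\phi^*R$ with respect to $(Y,D)$ over the generic point of $R$. Set $\Theta=\sum(1-t_R)R$.

On a suitable resolution $S'\rightarrow S$ the formula gives $K_{S'}+\Theta'+M'\sim_{\QQ}0$. Here $M'$ is nef, and $\Theta'$ pushes forward to $\Theta$, has normal crossing support and has coefficients at most one. Hence $\deg(K_S+\Theta)\leq 0$ when $S$ is a curve. Furthermore, by the negativity lemma applied to $M'$, the pair $(S,\Theta)$ is log canonical.
\end{say}

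\begin{Proposition}\label{irreg}
Assume $d\geq 37$. Let $\phi:Y\rightarrow S$ be a Mori fiber space birational to $Z$, and $(Y,D)$ a log Calabi--Yau pair. If the special double section $E$ has $\kappa=-\infty$, then $q\leq 1$.
\end{Proposition}
\begin{proof}
Apply Proposition \ref{special} with $\epsilon=0$, and let $u=\frac{1+w}2$ be the coefficient of $E$ in $D$. By (\ref{wbound}) and Lemma \ref{can} we have $w\geq 1-\frac{12}d>\frac23$. Set $c=u-\frac12$, so that $\frac13<c\leq\frac12$, and $B=B_E$.

First we show that $t_R\leq 1-c$ for each component $R$ of $B$. Since $\CC(E)/\KK$ ramifies along $R$, the divisor $E$ meets the fiber over the generic point of $R$ in a single point, which is rational. If the fiber is smooth, there are local parameters $\xi,y$ such that the fiber is $\{\xi=0\}$ and the equation of $E$ lies in $(\xi,y^2)$. The monomial valuation with weights $(2,1)$ gives $2u+2t_R\leq 3$. If the fiber is singular then the point is its node, and blowing it up gives $u+2t_R\leq 2$. In both cases $t_R\leq\frac32-u=1-c$. By (\ref{cbf}) the pair $(S,cB)$ is log canonical.

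Assume by contradiction that $q\geq 2$. Take $s$ and $f$ as in Lemma \ref{normal}, and consider the map $s:S\dasharrow\P^1$.

Suppose that $s$ is a morphism. A component of the fiber over a root of $f$ either lies in $B$ or has even multiplicity. So, for the fibration $s\circ\phi:Y\rightarrow\P^1$, each of the $2q+2$ roots has coefficient at least $c$ in the divisor $\Theta$ of (\ref{cbf}). Then $6c\leq 2$, a contradiction.

Suppose that $s$ is not a morphism. Then $s$ is non-constant on some exceptional curve $\sigma$ over $S$. As the base of a Mori fiber space, $S$ has rational singularities. Hence there is a projective birational morphism $\psi:S'\rightarrow S$ from a normal surface whose only exceptional curve is $\sigma$, and $\sigma\cong\P^1$. The cover of $\sigma$ induced by $\CC(E)$ dominates the curve $\{y^2=f(s)\}$ of genus $q$, and so has at least six branch points.

Let $B'$ be the strict transform of $B$. By purity of the branch locus, each of these points either is singular on $S'$ or lies on $B'$. So it has coefficient at least $\min\{\frac12,c\}=c$ in the different of $cB'$ on $\sigma$, see \cite[Sections 3.3 and 4.1]{Ko13}. If $\ell\geq0$ is the log discrepancy of $\sigma$ for $(S,cB)$, adjunction gives
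$$-2+6c\leq(K_{S'}+\sigma+cB')\cdot\sigma=\ell\,\sigma^2\leq 0.$$
This again contradicts $c>\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{suff} we have only to prove necessity. A normal projective surface $T$ with $\deg K_T\leq 0$ has $\kappa\leq 0$, since a moving pluricanonical system on a resolution would push forward to a system of positive degree. Similarly $\deg K_T<0$ implies $\kappa=-\infty$. So (i) follows from Theorem \ref{main1}.

For (ii) take $Y$ as in Lemma \ref{red}(i). By the proof of Theorem \ref{main1} its special multisection is a double section with $\kappa\leq0$, and Proposition \ref{irreg} applies. For (iii) we may also assume that $-K_Y$ is big. Then Proposition \ref{special} applies with some $\epsilon<0$, and (\ref{key}) and (\ref{KT}) give $\deg K_T<0$.
\end{proof}

\begin{Remark}\label{counter}
The branch curve of the double section may have degree greater than six in the given plane. Let $h=x_2^2a_6(x_0,x_1)+a_8(x_0,x_1)$, where $a_6,a_8$ are general binary forms of degrees $6$ and $8$. For $m\geq 10$, and general forms $g_1,g_2$ of degrees $m$ and $2m-8$, consider
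$$Z=\{x^2=hy^2+2g_1yz+g_2z^2\}\rightarrow\P^2.$$
The discriminant $\Delta=\{g_1^2=hg_2\}$ is smooth of degree $2m\geq20$, so $Z$ is smooth. The residue of $\alpha$ along $\Delta$ is the class of $h$.

We claim that no form $h'$ of even degree at most six has the same class as $h$ in $\CC(\Delta)^*/\CC(\Delta)^{*2}$. Otherwise, since $\Delta$ is projectively normal, $hh'$ would be the square of a polynomial modulo the equation of $\Delta$. As $\deg(hh')\leq 14<2m$, it would be a square. This is impossible because $h$ is square-free of degree eight.

Taking $h'=1$ we see that $Z$ is standard. The claim also shows that $Z$ has no double section whose normalization is branched along a curve of degree at most six. However, the double section $\{z=0\}$ is rational, since it is a conic over $\CC(x_1/x_0)$. By Theorem \ref{main2}, $Z$ is birational to a variety of Fano type. Hence the implication $(1)\Rightarrow(2)$ in \cite[Theorem 13]{Ko17} does not hold as stated.
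\end{Remark}

\section{Dense families of Calabi--Yau conic bundles}\label{dense}
We regard forms of even degree as elements of $\KK^*/\KK^{*2}$. By \cite[Section 3]{AM72}, for a smooth curve $\Gamma\subset\P^2$ the residue map is an isomorphism
$$\Br(\P^2\setminus\Gamma)[2]\cong\Pic(\Gamma)[2].$$
Each non-zero class comes from a standard conic bundle with discriminant $\Gamma$, see also \cite[Proposition 3.10]{Pr18}.

\begin{say}\label{family}
Let $B=\{f=0\}$ be a smooth sextic, $T\rightarrow\P^2$ the corresponding $K3$ double plane, and $\LL=\CC(T)$. Take a non-zero $\theta\in\Pic(B)[2]$, and let $\beta\in\Br(\KK)[2]$ be the class with residue $\theta$. Its pull-back $\beta_{\LL}$ is unramified, so it lies in $\Br(T)[2]$. These classes are studied in \cite{vG05}.

Fix $d=2m$. For $0\neq\zeta\in H^0(B,\theta(m))$ there is a form $F_0$ of degree $d$ such that $F_{0|B}=\zeta^2$. Set
$$F=F_0+fG,\qquad G\in\CC[x_0,x_1,x_2]_{d-6}.$$
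For general $G$ the curve $\Delta=\{F=0\}$ is smooth. This follows from Bertini's theorem away from $B$, and from $dF=dF_0+G\,df$ on $B$.

All the intersection multiplicities of $\Delta$ and $B$ are even, so $f_{|\Delta}$ defines a class $\eta\in\Pic(\Delta)[2]$. The class
$$\alpha=\beta+(f,F)$$
is unramified outside $\Delta$, because the two residues along $B$ cancel. It has residue $\eta$ along $\Delta$, and
\begin{equation}\label{same}
\alpha_{\LL}=\beta_{\LL}.
\end{equation}

Let $\mathcal S$ be an irreducible variety, \'etale over the space of smooth sextic forms, over which $\theta$ and an isomorphism $\theta^2\cong\cO_B$ are defined. By spreading out from the geometric generic point, we may assume that $\beta$ and a lift $\delta\in H^2(T,\ZZ/2)$ of $\beta_{\LL}$ are defined in the family. Let $\mathcal P\rightarrow\mathcal S$ be the space of the pairs $(\zeta,F)$ with $\Delta$ smooth. It is irreducible and smooth over $\mathcal S$.
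\end{say}

\begin{Lemma}\label{NL}
At a very general point of $\mathcal S$ we have $\beta_{\LL}\neq0$. The points of $\mathcal S$ at which $\beta_{\LL}=0$ are dense in the Euclidean topology.
\end{Lemma}
\begin{proof}
At a very general point $\Pic(T)$ is generated by the pull-back $H$ of a line. Suppose that $\beta=(f,g)$, with $g$ a square-free form. Let $g_i$ be an irreducible factor of $g$ which is not proportional to $f$. Since $\beta$ is unramified along $\{g_i=0\}$, this curve splits in $T$. Each of the two components is cut out by a section $a+b\sqrt f$ of a multiple of $H$. So $g_i$ is a constant multiple of the norm $a^2-fb^2$. As $f$ is a norm too, we get $\beta=0$. This contradicts $\theta\neq0$.

By the Kummer sequence, $\beta_{\LL}=0$ whenever $\delta$ is the reduction of a divisor class. Over a small ball in $\mathcal S$ trivialize $\Lambda=H^2(T,\ZZ)$, and lift $\delta$ to $v\in\Lambda$. The period map of the ball takes values in the space of oriented positive planes in $W=H^{\perp}\otimes\mathbb R$. It is open by the local Torelli theorem.

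Let $\Pi$ be a period, and choose a non-zero $\xi\in W$ orthogonal to $\Pi$. Since $W$ has signature $(2,19)$ we have $\xi^2<0$. The projection of $v+2\Lambda$ to $W$ contains a coset of a lattice, so the lines it spans are dense in $\P(W)$. Choose $v'\in v+2\Lambda$ whose projection $\xi'$ spans a line close to $\mathbb R\xi$. The orthogonal projection of $\Pi$ to $\xi'^{\perp}$ is a period close to $\Pi$. At this period $v'$ has type $(1,1)$, and so it is a divisor class.
\end{proof}

Our next aim is to show that $T$ is the only possible double section with $\kappa\leq0$. Let $C\neq\Delta$ be an irreducible plane curve with normalization $\nu:\widetilde C\rightarrow\P^2$. Write $\nu^*\Delta=\sum i_pp$ with $i_p>0$, and set
$$t(C)=\sum(i_p-1).$$
For a very general plane curve $\Delta$ the following estimate holds with $4$ in place of $9$ \cite[Theorem 1.7]{Ch04}. We adapt the variational method to our linear system.

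\begin{Lemma}\label{chen}
Let $d\geq 8$. For a very general point of $\mathcal P$, every irreducible curve $C\neq B,\Delta$ of degree $c$ and geometric genus $g$ satisfies
$$t(C)\leq 2g-2+9c.$$
\end{Lemma}
\begin{proof}
The points of $\mathcal P$ admitting a curve with given $c$, $g$ and contact orders $i_p$ form a constructible set. There are countably many such sets, so it is enough to prove the inequality when this set is dense. We then fix general $f$ and $F_0$, and vary only $G\in R_k:=\CC[x_0,x_1,x_2]_k$, where $k=d-6$. Over a connected variety $\mathcal V$ \'etale over $R_k$ there is a family of such maps $\nu:\widetilde C\rightarrow\P^2$, in which the points $p$ form disjoint sections.

Fix a point of $\mathcal V$. Let $N$ be the quotient of $\nu^*T_{\P^2}/T_{\widetilde C}$ by its torsion, and let $m_p-1$ be the vanishing order of $d\nu$ at $p$. Then
$$\deg N=3c+2g-2-\sum_{p\in\widetilde C}(m_p-1).$$
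A tangent vector $G'\in R_k$ of $\mathcal V$ gives a section $\sigma(G')\in H^0(N)$.

Suppose that $\sum x_jG'_j=0$, and set $\omega=\sum x_j\sigma(G'_j)\in H^0(N(1))$. We claim that $\omega$ vanishes to order at least $i_p-m_p$ at each $p\in\nu^{-1}(\Delta)$. In an affine chart take local coordinates $(x,y)$ with $y=F$. Take a local coordinate $z$ on the family of curves which vanishes along the section $p$.

Along the family, the pull-back of the equation of $\Delta$ is divisible by $z^{i_p}$. Differentiating, we see that the velocity $(\dot x,\dot y)$ of $\nu$ in the direction $G'$ satisfies $\dot y+fG'=O(z^{i_p})$. Therefore $\omega$ is represented by a vector $(\dot x,\dot y)$ with $\dot y=O(z^{i_p})$. Its image in $N$ is
$$z^{1-m_p}\Big(\frac{dx}{dz}\dot y-\frac{dy}{dz}\dot x\Big),$$
which has order at least $i_p-m_p$. This proves the claim. If some $\omega$ is non-zero we get $\sum(i_p-m_p)\leq\deg N+c$, and hence $t(C)\leq 2g-2+4c$.

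Suppose that all the $\omega$ vanish. Then $x_i\sigma(x_jM)=x_j\sigma(x_iM)$ for every monomial $M$ of degree $k-1$. So $\sigma(G')=G'\sigma_0$ for a rational section $\sigma_0$ of $N(-k)$ independent of $G'$. This section is regular, since $R_k$ has no base points. If $\sigma_0\neq0$ then $kc\leq 3c+2g-2$, and so
$$t(C)\leq dc=(k+6)c\leq 2g-2+9c.$$

In the remaining case $\sigma$ vanishes at every point of $\mathcal V$, so $C$ does not depend on $G$. The base divisor of the system cut on $\widetilde C$ by the forms $F_0+fG$ is at most $\nu^*B$. By Bertini's theorem $t(C)\leq 6c\leq 2g-2+9c$.
\end{proof}

\begin{Proposition}\label{chi}
Let $d\geq 8$, and take a very general point of $\mathcal P$. Let $\LL'\neq\LL$ be a quadratic extension of $\KK$ splitting $\alpha$, and $T'$ a smooth projective model of $\LL'$. Then either $T'$ is of general type or
$$16(\chi(\cO_{T'})-2)\geq(d-24)b'$$
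for some integer $b'>0$. In particular, if $d\geq 26$ then $\kappa(T')\geq1$.
\end{Proposition}
\begin{proof}
Write $\LL'=\KK(\sqrt h)$, where $B'=\{h=0\}$ is reduced of even degree $b$. Suppose first that $\Delta\subset B'$. Blow up $\P^2$ until the branch curve is smooth. Since $(\P^2,\frac12\Delta)$ is canonical, the canonical class of the resulting smooth double cover is at least the pull-back of $K_{\P^2}+\frac12\Delta$. So $T'$ is of general type.

Assume now that $\Delta\not\subset B'$. By Lemma \ref{NL} and (\ref{same}) we have $\alpha\neq0$, so $\eta\neq0$. Since $\alpha=(h,h_1)$ for some $h_1$, the residue $\eta$ is the class of $h_{|\Delta}$. Hence $B'$ and $\Delta$ have even intersection multiplicity at every point.

Let $b'$ be the total degree of the components of $B'$ other than $B$. It is positive because $\LL'\neq\LL$. Let $r$ be the total number of branches of $B'$ at its singular points. A branch meeting $\Delta$ at a smooth point of $B'$ has $i_p\geq2$, so $2(i_p-1)\geq i_p$. Any other branch meeting $\Delta$ has $2(i_p-1)\geq i_p-1$. Summing Lemma \ref{chen} over the components $C\neq B$ of $B'$, we get
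\begin{equation}\label{lower}
(d-18)b'\leq 2\sum_{C\neq B}(2g(C)-2)+r.
\end{equation}

For a singular point $x$ of $B'$ let $\delta_x$ be its delta invariant and $r_x$ the number of its branches. Let $p_g(x)$ be the geometric genus of the double point over it. The genus formula and the formula for the Euler characteristic of a double plane give
\begin{align*}
\sum_{C\subset B'}(2g(C)-2)&=b(b-3)-2\sum\delta_x,\\
8(\chi(\cO_{T'})-2)&=b(b-6)-8\sum p_g(x).
\end{align*}
Tomari's theorem \cite{To93} states that an isolated two-dimensional hypersurface double point with Milnor number $\mu$ satisfies $8p_g<\mu$. Here $\mu=2\delta_x-r_x+1$, so $8p_g(x)\leq2\delta_x-r_x$. It follows that
\begin{equation}\label{upper}
\sum_{C\subset B'}(2g(C)-2)+r\leq 3b+8(\chi(\cO_{T'})-2).
\end{equation}
If $B$ is a component of $B'$, it contributes $18$ to both sides of (\ref{upper}). So we may omit it from the sum and replace $b$ by $b'$. Combining this with (\ref{lower}) we get
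$$(d-18)b'\leq 6b'+16(\chi(\cO_{T'})-2).$$
The last assertion follows because a surface with $\kappa\leq0$ has $\chi\leq2$.
\end{proof}

We are now ready to construct the family.

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{NL} and (\ref{same}) the class $\eta$ is non-zero at a very general point of $\mathcal P$, and hence at every point. Take a standard conic bundle with discriminant data $(\Delta,\eta)$ over the geometric generic point of $\mathcal P$, and spread it out. We get an irreducible variety $\mathcal U$, \'etale over $\mathcal P$, and a smooth projective family of standard conic bundles $Z_u\rightarrow\P^2$ whose Brauer classes are the classes $\alpha$ of (\ref{family}).

The map $\mathcal U\rightarrow\mathcal S$ is smooth, and therefore open. By Lemma \ref{NL} and (\ref{same}), the points $u$ at which $\alpha_{\LL}=0$ are dense in $\mathcal U$. At such a point $\alpha=(f,g)$ for a form $g$ of even degree, so $Z_u$ is birational to $Y=\{x^2-fy^2=gz^2\}$. By Lemma \ref{cdv} the $3$-fold $Y$ is canonical, and it contains the $K3$ surface $E\cong T$ in its smooth locus as an anti-canonical divisor. This proves (i).

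For very general $u$ the field $\LL$ does not split $\alpha$. By Proposition \ref{chi} every double section of $Z_u$ then has $\kappa\geq1$. Theorem \ref{main2}(i) gives (ii).
\end{proof}

\begin{Remark}\label{verygen}
Let $Z\rightarrow\P^2$ be a standard conic bundle whose discriminant is a very general plane curve of degree $d\geq7$. The proof of Proposition \ref{chi} applies, with Chen's bound $t(C)\leq2g-2+4c$ in place of Lemma \ref{chen}. It shows that a double section with branch curve of degree $b$ either is of general type or satisfies
$$16(\chi-2)\geq(d-14)b.$$
So there are no rational double sections for $d\geq14$, which improves \cite[Theorem 1.1]{DJR26}. For $d\geq15$ every double section has $\kappa\geq1$. By Theorem \ref{main2}, for $d\geq19$ the $3$-fold $Z$ is not birational to a numerical Calabi--Yau pair. Thus the non-existence statement of \cite{Ko17} holds for very general discriminants, despite Remark \ref{counter}.
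\end{Remark}

\end{document}
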